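\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{construction}[proposition]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Bl}{\mathcal{B}\ell}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
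\newcommand{\eg}{\wt{g}_4}
\newcommand{\ieg}{\wt{ig}_4}
\newcommand{\seg}{\wt{g}_4^{\,\mathrm{sm}}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\grk}{g-rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Sharp bounds for equivariant slice genera]{Sharp bounds for the equivariant slice genera\\ of genus one strongly invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a strongly invertible knot of genus one whose Alexander polynomial is nontrivial. We prove that an equivariant connected sum of $n$ copies of $K$ has topological equivariant 4-genus at least $n$, and isotopy-equivariant 4-genus at least $n/2$. Both bounds are attained by slice knots. The previous bound, due to Miller and Powell, was $n/4$ in both cases.

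We also show that the first inequality can be strict. There is a genus one knot whose topological equivariant 4-genus is at least two, and the smooth equivariant 4-genus of genus one knots is unbounded.
\end{abstract}

\maketitle

\section{Introduction}

Fix a rotation $\tau$ of $S^3$ of order two, with axis $\gamma$. A knot $K$ that is preserved by $\tau$ and meets $\gamma$ twice is \emph{strongly invertible}. Its \emph{equivariant 4-genus} $\eg(K,\tau)$ is the least genus of a connected, oriented, locally flat surface $\Sigma\subseteq D^4$ with boundary $K$ that is preserved by a locally linear involution $\wh\tau$ extending $\tau$. Asking only that $\wh\tau(\Sigma)$ be ambiently isotopic to $\Sigma$ rel.\ boundary gives the \emph{isotopy-equivariant 4-genus} $\ieg(K,\tau)$. Asking instead that $\wh\tau$ and the invariant surface be smooth gives $\seg(K,\tau)$. Thus
\[g_4\leq \ieg\leq\eg\leq\seg.\]
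We often omit $\tau$ from the notation. We write $K_n$ for an equivariant connected sum of $n$ copies of $(K,\tau)$. Such a sum depends on a direction for each summand~\cite{Sak86}, and these are arbitrary unless we say otherwise. Alexander polynomials are normalised to be symmetric with $\Delta_K(1)=1$.

\subsection{Lower bounds on the equivariant 4-genus}

Miller and Powell~\cite[Theorem~1.1]{MP23} proved that $\eg(K_n)\geq n/4$ when $K$ is an algebraically slice genus one knot with $\Delta_K\neq1$. Our main result is the optimal form of their theorem.

\begin{theorem}\label{thm:main}
Let $(K,\tau)$ be a strongly invertible knot of genus one with $\Delta_K\neq 1$. Then
\[\eg(K_n)\geq n\qquad\text{for every }n\geq1.\]
If $K$ bounds a smooth genus one surface in $D^4$ that is invariant under the linear extension of $\tau$, then $\eg(K_n)=\seg(K_n)=n$.
\end{theorem}

The second statement applies to genus one two-bridge knots and to the pretzel knots $P(p,q,p)$ with $p$ and $q$ odd and $\Delta\neq1$, with the inversions described in Example~\ref{ex:upper}. It therefore determines $\eg(K_n)$ for both families of slice knots in \cite[Figure~1]{MP23}.

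The first strongly invertible slice knots with large $\seg$ were found by Dai, Mallick and Stoffregen~\cite{DMS23}, in answer to a question of Boyle and Issa~\cite{BI22}. In the topological category, Di Prisa~\cite[Theorem~7.7]{DP24} bounded $\eg$ below by a quarter of certain equivariant signature jumps. Ielo~\cite{Iel26} has recently expressed these jumps in terms of the Blanchfield form, bounded the rational equivariant genus, and extended Di Prisa's inequality to differences of signatures. For the knots in the theorem of Miller and Powell, none of these inequalities gives more than $n/4$.

We use the same jumps, up to sign and normalisation. For real $r>1$, the jump $J_r(K,\tau)\in\Z$ is a signature of the symmetric pairing $\Bl_K(x,\tau_*y)$ on the $(t-r)$-primary part of the real Alexander module; see Definition~\ref{def:jump}. Theorem~\ref{thm:main} comes from the following obstruction, which holds for knots of any genus.

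\begin{theorem}\label{thm:signature}
For every strongly invertible knot $(K,\tau)$ and every $r>1$,
\[\eg(K,\tau)\geq\Big|\sum_{1<\rho\leq r}J_\rho(K,\tau)\Big|.\]
Moreover, if $\Delta_K$ is negative at some point of the unit circle or of the positive real axis, then $\eg(K_n)\geq n$ for every $n\geq 1$.
\end{theorem}

To prove it we twist the intersection form of the exterior of an invariant surface by the involution. The result is a symmetric matrix of size $2g$ that depends on a real parameter $t$. The key point is that its signature vanishes near $t=1$, whatever the surface.

\subsection{The isotopy-equivariant 4-genus}

The bounds of \cite{MP23} also hold for $\ieg$. Here the optimal constant turns out to be different. Write $\grk\A(K)$ for the least number of generators of the rational Alexander module.

\begin{theorem}\label{thm:isotopy}
Let $(K,\tau)$ be a strongly invertible knot.
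\begin{enumerate}[(i)]
\item Let $k$ be the largest value of $\grk P$ over submodules $P\subseteq\A(K)$ on which both $\Bl_K(x,y)$ and $\Bl_K(x,\tau_*y)$ vanish identically. Then
\[\ieg(K,\tau)\geq\frac{\grk\A(K)-2k}{2}.\]
\item If $K$ has genus one and $\Delta_K\neq1$, then $\ieg(K_n)\geq n/2$.
\item Suppose in addition that $K$ has signature zero and cyclic integral Alexander module. If $8\mid n$ and all summands have the same direction, then $\ieg(K_n)=n/2$.
\end{enumerate}
\end{theorem}

Part (i) doubles the bound of \cite[Theorem~1.2]{MP23}, and part (iii) shows that the constant in (i) cannot be improved. Two-bridge knots have cyclic Alexander modules, so we obtain the following.

\begin{corollary}\label{cor:gap}
Let $K$ be the stevedore knot, with a fixed strong inversion and direction. For every $m\geq1$,
\[g_4(K_{8m})=0,\qquad \ieg(K_{8m})=4m,\qquad \eg(K_{8m})=8m.\]
\end{corollary}

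In particular $\eg-\ieg$ is unbounded. It was observed in \cite[Section~1.2]{MP23} that this difference can be positive.

\subsection{Genus one knots with larger equivariant 4-genus}

Theorem~\ref{thm:main} suggests that $\eg(K_n)=n$ for every genus one knot with $\Delta_K\neq1$. This is false.

\begin{theorem}\label{thm:strict}
\leavevmode
\begin{enumerate}[(i)]
\item There is a genus one strongly invertible knot $K$ with $\Delta_K=4t-7+4t^{-1}$ and $\eg(K)\geq\ieg(K)\geq2$.
\item For every $N$ there is a directed genus one strongly invertible knot $K$ such that $\seg(K_n)\geq Nn$ for all $n\geq1$, where the sum is formed using the given direction. One can choose $K$ to be algebraically slice with $\Delta_K\neq1$, or to have $\Delta_K=1$.
\end{enumerate}
\end{theorem}

The corresponding phenomenon for invariant Seifert surfaces in $S^3$ is known; see Hirasawa, Hiura and Sakuma~\cite{HHS}.

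\begin{remark}
Two questions remain open.
\begin{enumerate}
\item We do not know whether Theorem~\ref{thm:strict}(ii) holds for $\eg$. Our proof needs a tubular neighbourhood of the fixed disc that is compatible with the surface.
\item We do not determine $\ieg(K_n)$ in general when the hypotheses of Theorem~\ref{thm:isotopy}(iii) fail.
\end{enumerate}
\end{remark}

\subsubsection*{Organisation of the paper}
Section~\ref{sec:forms} defines the jumps and computes them for genus one knots. Section~\ref{sec:lower} studies surface exteriors and proves Theorems~\ref{thm:main} and~\ref{thm:signature}. Theorem~\ref{thm:isotopy} is proved in Section~\ref{sec:isotopy}, and Theorem~\ref{thm:strict} in Section~\ref{sec:strict}.

\section{Blanchfield forms and signatures at real roots}\label{sec:forms}

Let $\Lambda=\F[t^{\pm1}]$, where $\F$ is $\Q$ or $\R$, and let $Q$ be its field of fractions. A bar denotes the involution $t\mapsto t^{-1}$. Hermitian forms are linear in the first variable.

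\subsection{The involution on the Alexander module}

Let $E_K$ be the exterior of $K$. The Alexander module $\A(K)=H_1(E_K;\Lambda)$ carries the nonsingular Hermitian Blanchfield pairing $\Bl_K$, with values in $Q/\Lambda$. We write $\A^\R(K)$ or $\A^\Z(K)$ to specify real or integral coefficients.

Let $T$ be a lift of $\tau$ to the infinite cyclic cover. Since $\tau$ reverses the meridian, $Tt=t^{-1}T$. The deck transformation $T^2$ commutes with $T$, and so it is trivial. Hence $T$ induces an involution $\tau_*$ of $\A(K)$. As in \cite[Section~2]{MP23}, it is an \emph{anti-isometry}:
\[\tau_*(px)=\ol p\,\tau_*(x),\qquad \Bl_K(\tau_*x,\tau_*y)=\ol{\Bl_K(x,y)}.\]
Changing the lift multiplies $\tau_*$ by a power of $t$. The orientation of $K$ is immaterial, because $\tau$ identifies $(K,\tau)$ with its reverse.

The module and pairing of an equivariant connected sum are direct sums, and a lift of the inversion restricts to a lift on each summand \cite[Section~2.3]{MP23}. For a directed knot we may choose a lift that fixes a component of the preimage of the preferred half-axis. With this choice, $\tau_*$ is additive under directed sums.

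The pairing
\[\beta_K(x,y):=\Bl_K(x,\tau_*y)\]
is nonsingular and $\Lambda$-bilinear. It is symmetric, since $\Bl_K(y,\tau_*x)=\ol{\Bl_K(\tau_*x,y)}=\Bl_K(x,\tau_*y)$.

\subsection{Signatures of symmetric linking forms}

Take $\F=\R$. Let $\beta$ be a nonsingular, symmetric, bilinear $Q/\Lambda$-valued form on a finitely generated torsion module $M$. For $r>0$, let $M_r$ be the $(t-r)$-primary part of $M$. Define $J_r(M,\beta)$ to be the signature of the real symmetric form $\Res_{t=r}\beta(x,y)$ on the vector space $M_r$. This is additive under orthogonal sums. We record some standard properties.

\begin{lemma}\label{lem:jumps}
\leavevmode
\begin{enumerate}
\item $J_r(M,\beta)\equiv\dim_\R M_r \pmod 2$.
\item $J_r(M,t^j\beta)=J_r(M,\beta)$ for all $j\in\Z$.
\item If $P$ is a submodule with $P\subseteq P^\perp$, then $J_r(P^\perp/P,\beta)=J_r(M,\beta)$.
\item Let $b$ be a nondegenerate symmetric bilinear form on a free $\Lambda$-module $H$, with matrix $B(t)$ and dual lattice $H^\#\subseteq H\otimes Q$. For small $\varepsilon>0$,
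\[\sign B(r+\varepsilon)-\sign B(r-\varepsilon)=2J_r(H^\#/H,b).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in M_r$, the value $\beta(x,y)$ has no pole other than $r$. It therefore vanishes if $\Res_{t=r}\beta(x,py)=0$ for all $p\in\Lambda$. So the residue form is nonsingular, and a submodule of $M_r$ has the same annihilator for the residue form as for $\beta$. This proves (1) and (3). Part (2) holds because $r>0$, so that $t$ is the square of a unit modulo every power of $t-r$.

For (4), diagonalise $b$ over the localisation of $\Lambda$ at $t-r$. A diagonal entry $(t-r)^eu$ with $u(r)\neq0$ contributes the module $\Lambda/(t-r)^e$, with the form $xy/((t-r)^eu)$. Apply (3) to the submodule generated by $(t-r)^{\lceil e/2\rceil}$. The contribution to $J_r$ is $0$ if $e$ is even, and is the sign of $u(r)$ if $e$ is odd. In both cases this is half the change in the sign of the entry at $r$.
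\end{proof}

\begin{definition}\label{def:jump}
For $r>0$, set $J_r(K,\tau):=J_r(\A^\R(K),\beta_K)$.
\end{definition}

By Lemma~\ref{lem:jumps}, this integer does not depend on the lift of $\tau$, and it has the parity of the multiplicity of $r$ as a root of $\Delta_K$. It is additive under equivariant connected sum, for all choices of directions.

\begin{example}\label{ex:genusone}
If $K$ has genus one, then
\begin{equation}\label{eq:delta}
\Delta_K=1+a(t-2+t^{-1})
\end{equation}
for some $a\in\Z$. If $a>0$, then $\Delta_K(-1)<0$ and $K$ has signature $\pm2$. If $a<0$, then $K$ has signature zero and $\Delta_K$ has two simple real roots $r>1$ and $r^{-1}$. In that case $J_r(K)$ and $J_{1/r}(K)$ are $\pm1$. So the residue forms of $K_n$ at $r$ and at $r^{-1}$ are definite of rank $n$.
\end{example}

\section{A lower bound on the equivariant 4-genus}\label{sec:lower}

\subsection{The exterior of a surface and its properties}

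Let $\Sigma\subseteq D^4$ be a connected, oriented, locally flat surface of genus $g$ with boundary $K$. It has a normal bundle \cite[Section~9.3]{FQ90}. Its exterior $E$ has $H_1(E;\Z)\cong\Z$ and boundary
\[M_{K,g}=E_K\cup(\Sigma\times S^1),\]
where we choose the framing so that $H_1(\Sigma\times\{1\};\Z)$ dies in $E$. Let $H$ be the quotient of $H_2(E;\Lambda)$ by its torsion. Let $\lambda(x,y)=\sum_j(x\cdot t^jy)t^j$ be the intersection form on $H$, and put $H^\#=\{x\in H\otimes Q\mid\lambda(x,H)\subseteq\Lambda\}$.

The next proposition is a version of the standard relation between intersection and linking forms; compare \cite[Section~5]{MP23}. We give a proof in order to keep track of the symmetry and of the $(t-1)$-primary part.

\begin{proposition}\label{prop:exterior}
The module $H$ is free of rank $2g$, the form $\lambda$ is nondegenerate, and the following hold.
\begin{enumerate}
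\item There is a submodule $P\subseteq\A(K)$ with $P\subseteq P^\perp$, and an isomorphism
\[H^\#/H\cong P^\perp/P\oplus(\Lambda/(t-1))^{2g}.\]
On the first summand, $-\lambda$ modulo $\Lambda$ corresponds to the form induced by $\Bl_K$.
\item Suppose that $\tau$ extends to a homeomorphism $h$ of the pair $(D^4,\Sigma)$. Then $\tau_*P=P$, and $h$ induces an anti-isometry $T$ of $(H,\lambda)$ that acts as $\tau_*$ on $P^\perp/P$. If $h^2=1$, then $T^2=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Homology has coefficients in $\Lambda$ unless indicated. By Alexander duality, $H_1(E;\F)\cong\F$, $H_2(E;\F)\cong\F^{2g}$ and $H_3(E;\F)=0$. The Milnor exact sequence of the infinite cyclic cover shows that $t-1$ is surjective on $H_1(E)$. So $H_1(E)$ is torsion and $t-1$ is bijective on it. The same sequence then shows that $t-1$ is injective on $H_2(E)$, with cokernel $\F^{2g}$. Hence $H$ has rank $2g$.

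A Mayer--Vietoris argument gives
\[H_1(\partial E)=\A(K)\oplus(\Lambda/(t-1))^{2g}.\]
This module is torsion, so $\lambda$ is nondegenerate. The sum is orthogonal for $\Bl_{\partial E}$ because $\Delta_K(1)\neq0$, and $\Bl_{\partial E}$ restricts to $\Bl_K$.

Let $N$ be the kernel of $i\colon H_1(\partial E)\to H_1(E)$. Let $P\subseteq N$ be the image of the torsion submodule of $H_2(E,\partial E)$. Duality and universal coefficients identify that torsion submodule, up to conjugation, with $\Hom(H_1(E),Q/\Lambda)$. They identify the boundary map on it with composition with $i$. Since $Q/\Lambda$ is an injective module, the image consists of all homomorphisms that vanish on $N$. Thus $P=N^\perp$. As $H_1(E)$ has no $(t-1)$-torsion, $N$ contains the summand $(\Lambda/(t-1))^{2g}$. It follows that $P\subseteq\A(K)$, and that $N=P^\perp\oplus(\Lambda/(t-1))^{2g}$, where $P^\perp$ is now taken in $\A(K)$.

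Duality also identifies $H_2(E,\partial E)$ modulo torsion with $H^\#$. So the boundary map induces an isomorphism $H^\#/H\cong N/P$. Let $x$ and $y$ be relative cycles, and choose $p\neq0$ and a chain $u$ in the cover of $\partial E$ with $\partial u=p\,\partial x$. Then $px-u$ is an absolute cycle. Modulo $p$, its intersection with $y$ comes only from the intersections of $u$ with $\partial y$. Dividing by $p$ gives the usual formula $\Bl_{\partial E}(\partial x,\partial y)=-\lambda(x,y)$ in $Q/\Lambda$. This proves (1).

For (2), note that $h$ need not preserve $E$. However, it acts on the pair $(D^4\sm\Sigma,S^3\sm K)$, which is homotopy equivalent to $(E,E_K)$. Let $T$ be the lift of $h$ that extends the chosen lift of $\tau$. It preserves orientation and satisfies $Tt=t^{-1}T$, so $\lambda(Tx,Ty)=\ol{\lambda(x,y)}$. The submodule $P^\perp=\ker(\A(K)\to H_1(E))$ is invariant, and therefore so is $P$.

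The homology of $(\partial E,E_K)$ is annihilated by $t-1$. After inverting $t-1$, the exact sequence of $(E,\partial E)$ therefore agrees with that of $(D^4\sm\Sigma,S^3\sm K)$, on which $T$ acts. So $T$ induces $\tau_*$ on $P^\perp/P$. Finally, if $h^2=1$ then $T^2$ is a deck transformation that is trivial on the boundary, so $T^2=1$.
\end{proof}

\subsection{The signature near $t=1$}

Now take $\F=\R$, and suppose that $\Sigma$ is preserved by an involution extending $\tau$. Define
\[b(x,y):=\lambda(x,Ty).\]
This form on $H$ is bilinear and has dual lattice $H^\#$. It is symmetric because $T^2=1$. Let $B(t)$ be its matrix in some basis.

\begin{lemma}\label{lem:nearone}
For all $r>1$ sufficiently close to $1$, we have $\sign B(r)=0$.
\end{lemma}

\begin{proof}
The $2g\times2g$ matrix $B(t)$ presents $H^\#/H$, whose $(t-1)$-primary part is $(\Lambda/(t-1))^{2g}$. By the Smith normal form, $B(t)=(t-1)B_1(t)$ with $B_1(1)$ nonsingular. For $r>1$ close to $1$ it follows that
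\[\sign B(r)=\sign B_1(1)=-\sign B(r^{-1}).\]
On the other hand, $b(Tx,Ty)=\ol{b(x,y)}$. Let $G(t)$ be the invertible matrix whose columns are the images of the basis vectors under $T$. Then $G(t)^{\mathsf T}B(t)G(t)=B(t^{-1})$, and so $\sign B(r)=\sign B(r^{-1})$. The two equations give the result.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:signature}}

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
Let $\Sigma$ be an invariant surface of genus $g$, and let $\rho>1$. By Proposition~\ref{prop:exterior}, the $(t-\rho)$-primary parts of $(H^\#/H,-b)$ and $(P^\perp/P,\beta_K)$ are isometric. Since $\tau_*P=P$, the annihilator of $P$ for $\beta_K$ is also $P^\perp$. By Lemma~\ref{lem:jumps}(3) and (4), the function $\sign B(t)$ jumps by $-2J_\rho(K)$ at $\rho$. Lemma~\ref{lem:nearone} now gives
\[\sign B(r+\varepsilon)=-2\sum_{1<\rho\leq r}J_\rho(K)\]
for small $\varepsilon>0$. The left side has absolute value at most $2g$, which proves the inequality.

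Suppose that $\Delta_K(r)<0$ for some $r>0$. By symmetry we may assume $r>1$. Then $\Delta_K$ has an odd number of roots in $(1,r]$, counted with multiplicity, so $\sum_{1<\rho\leq r}J_\rho(K)$ is odd. Additivity gives $\eg(K_n)\geq n$.

Suppose instead that $\Delta_K$ is negative somewhere on the unit circle. Then the Levine--Tristram signature $\sigma_K(\omega)$ is congruent to $2$ modulo $4$ on an open arc. Choose $\omega$ of prime power order on this arc. The Murasugi--Tristram inequality, which holds for locally flat surfaces~\cite{Pow17}, gives $2g_4(K_n)\geq n|\sigma_K(\omega)|\geq2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial \eqref{eq:delta} is negative at $-1$ if $a>0$, and is negative for large $t$ if $a<0$. So Theorem~\ref{thm:signature} gives $\eg(K_n)\geq n$. For the second statement, take the equivariant boundary connected sum of $n$ copies of the given surface, at the fixed points used to form $K_n$.
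\end{proof}

\begin{example}\label{ex:upper}
For $p$ and $q$ odd, the pretzel knot $P(p,q,p)$ has two evident strong inversions that exchange the outer columns. Both preserve the standard Seifert surface, which consists of two discs and three bands and has genus one.

A genus one two-bridge knot has a diagram made of two twist regions. Each has an even number of crossings and antiparallel strands. There are two strong inversions that preserve the diagram and each region. Perform the invariant oriented band move across the central bigon of one region, and remove the resulting curls symmetrically. What remains is the standard diagram of a $(2,2j)$ torus link, whose bigons form an invariant annulus. The annulus and the band give an invariant genus one surface in $D^4$. For the stevedore knot these are the only strong inversions, up to equivalence~\cite{Sak86}.
\end{example}

\begin{remark}
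The summands need not be equal. Each genus one knot with $a<0$ has a sign, namely its jump at the root greater than $1$, and mirroring reverses this sign. By Theorem~\ref{thm:signature}, any equivariant sum of $n$ such knots with the same sign has $\eg\geq n$.
\end{remark}

\section{The isotopy-equivariant 4-genus}\label{sec:isotopy}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:isotopy}(i) and (ii)]
Take $\F=\Q$. Suppose that $\Sigma$ has genus $g$ and is ambiently isotopic rel.\ boundary to $\wh\tau(\Sigma)$. Composing $\wh\tau$ with the end of the isotopy gives a homeomorphism of $(D^4,\Sigma)$ that extends $\tau$. The submodule $P$ of Proposition~\ref{prop:exterior} is then isotropic and invariant, so $\grk P\leq k$.

Consider the filtration $P\subseteq P^\perp\subseteq\A(K)$. The middle quotient is a summand of $H^\#/H$, so it is generated by $2g$ elements. The top quotient is the conjugate dual of $P$, so it is generated by $k$ elements. Thus $\grk\A(K)\leq2k+2g$, which is (i).

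For (ii) we use Example~\ref{ex:genusone}. If $a>0$, then $g_4(K_n)=n$. If $a<0$, both residue forms of $K_n$ are definite, so $\beta_{K_n}$ vanishes on no nonzero submodule. Hence $k=0$, while $\grk\A(K_n)=n$.
\end{proof}

\subsection{Lifting anti-isometries}

For the rest of this section $\Lambda=\Z[t^{\pm1}]$, and $K$ and $n$ are as in Theorem~\ref{thm:isotopy}(iii). So $\Delta=\Delta_K$ is given by \eqref{eq:delta} with $a<0$. Put $R=\Lambda/(\Delta)$. In $R$ we have $a(1-t)(1-t^{-1})=1$. Hence $a$ and $1-t$ are units, and $z:=(1-t)^{-1}$ satisfies
\[z+\ol z=1,\qquad z\ol z=a.\]
Let $\cH$ be the Hermitian form on $\Lambda e\oplus\Lambda f$ with $\cH(e,e)=\cH(f,f)=0$ and $\cH(e,f)=t-1$. Let $\cH_R$ be its reduction to $R$. The following is a variant of the unitary Whitehead lemma.

\begin{lemma}\label{lem:whitehead}
For every isometry $u$ of $\cH_R$, the isometry $u\oplus u^{-1}$ of $\cH_R\oplus\cH_R$ lifts to an isometry of $\cH\oplus\cH$.
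\end{lemma}

\begin{proof}
Write $\langle\ ,\ \rangle$ for the form and $e_1,f_1,e_2,f_2$ for the basis. Let $G_e$ be the group of isometries over $R$ that fix $e_2$ and act trivially on $e_2^\perp/Re_2$. Define $G_f$ in the same way using $f_2$.

We claim that every element of $G_e$ lifts. Such an element is given by
\[e_2\mapsto e_2,\qquad x\mapsto x-\frac{\langle x,v\rangle}{t-1}\,e_2\quad(x\in Re_1+Rf_1),\qquad f_2\mapsto f_2+v+(d-p\ol q)e_2,\]
where $v=pe_1+qf_1$. The condition that the image of $f_2$ be isotropic is $d=t^{-1}\ol d$. Over $\Lambda$ all values of the form are divisible by $t-1$. So the same formulae define an isometry over $\Lambda$, provided that we lift $p$, $q$ and $d$ so as to preserve the equation $d=t^{-1}\ol d$. In $R$ we have
\[d=zd+\ol zd=zd+t^{-1}\,\ol{zd}.\]
If $y\in\Lambda$ lifts $zd$, then $y+t^{-1}\ol y$ is a suitable lift of $d$. This proves the claim. The isometry $e_2\mapsto f_2$, $f_2\mapsto-t^{-1}e_2$ is defined over $\Lambda$ and conjugates $G_e$ to $G_f$. So every element of the group $G$ generated by $G_e$ and $G_f$ lifts.

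Let $\mathrm{SL}_2(\Z)$ act on the span of $e_1,e_2$ in the standard way, and on the span of $f_1,f_2$ by the inverse transpose. The two elementary generators act by elements of $G_e$ and $G_f$. Thus $G$ contains the signed swap $s(x,y)=(-y,x)$ of the two summands. The isometry $u\oplus1$ fixes $e_2$ and $f_2$, so it normalises $G$. Therefore $G$ contains
\[(u\oplus1)\,s\,(u\oplus1)^{-1}s^{-1}=u\oplus u^{-1}.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:lift}
Put $g=n/2$. There is an isometry $(\A^\Z(K_n),\Bl_{K_n})\cong(R^n,-\cH^{\oplus g}/\Delta)$ under which $\tau_*$ is the reduction of an anti-isometry $\phi$ of $\cH^{\oplus g}$.
\end{proposition}

\begin{proof}
The module $\A^\Z(K)$ is cyclic with Fitting ideal $(\Delta)$, so we may identify it with $R$. Then $\Bl_K(x,y)=-\epsilon x\ol y/\Delta$ and $\tau_*x=w\ol x$ for units $\epsilon,w\in R$. For $K_n$ we obtain $R^n$, with the $R$-valued form $\epsilon\sum x_i\ol{y_i}$ and the involution $x\mapsto w\ol x$.

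By the four squares theorem, $-a$ is the norm of an integer quaternion. Multiplication by this quaternion is an integer $4\times4$ matrix $M$ with $M^{\mathsf T}M=-aI$. It is invertible over $R$ and commutes with $x\mapsto w\ol x$. Use $M$ to change basis in half of the coordinates, four at a time. Since $8\mid n$, this exhibits the form and the involution as a sum of $g$ copies of
\[\big(R^2,\ \epsilon(x_1\ol{y_1}-ax_2\ol{y_2}),\ \tau_0(x)=w\ol x\big).\]
The vectors $(z,1)$ and $(tz,1)$ are isotropic for this form, and they pair to the unit $\epsilon a(t^{-1}-1)$. Rescaling one of them identifies the form with $\cH_R$.

Let $\kappa$ be the anti-isometry of $\cH$ that exchanges $e$ and $f$. Then $u:=\tau_0\kappa$ is an isometry of $\cH_R$. Since $\tau_0$ and $\kappa$ are involutions,
\[\tau_0=u\kappa,\qquad u^{-1}\tau_0u=\kappa\tau_0\kappa=u^{-1}\kappa.\]
So the isometry $1\oplus u$ conjugates $\tau_0\oplus\tau_0$ to $(u\oplus u^{-1})(\kappa\oplus\kappa)$. By Lemma~\ref{lem:whitehead}, the latter lifts to an anti-isometry of $\cH\oplus\cH$. As $g$ is even, we may apply this to the summands in pairs.
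\end{proof}

\subsection{Construction of the surfaces}

A \emph{$\Z$-surface} is a locally flat surface in $D^4$ whose exterior $E$ has fundamental group $\Z$. For such a surface of genus $g$ with boundary $L$, the module $H=H_2(E;\Lambda)$ is free, and the boundary map is an isometry
\[\partial\colon(H^\#/H,-\lambda)\to(H_1(M_{L,g};\Lambda),\Bl).\]
The target is the orthogonal sum of $(\A^\Z(L),\Bl_L)$ and a form on $(\Lambda/(t-1))^{2g}$ that is presented by $\cH^{\oplus g}$; see \cite{CP23}. We use two classification results.

\begin{theorem}\label{thm:classification}
Let $L\subseteq S^3$ be an oriented knot.
\begin{enumerate}
\item {\upshape(Conway--Piccirillo--Powell \cite[Theorems~1.3 and~1.7]{CPP25}.)} Let $\lambda$ be a nondegenerate Hermitian form on $H=\Lambda^{2g}$ with $\lambda(1)=0$. Let $\theta\colon(H^\#/H,-\lambda)\to(H_1(M_{L,g};\Lambda),\Bl)$ be an isometry. Then $L$ bounds a genus $g$ $\Z$-surface whose intersection form can be identified with $\lambda$ in such a way that $\partial$ and $\theta$ have the same $\A^\Z(L)$-component.
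\item {\upshape(Conway--Powell \cite[Theorem~1.3]{CP23}.)} Two genus $g$ $\Z$-surfaces with boundary $L$ are ambiently isotopic rel.\ boundary if some isometry of their intersection forms induces the identity on $\A^\Z(L)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:isotopy}(iii)]
Let $g=n/2$ and $\lambda=\Delta\cdot\cH^{\oplus g}$. Since $\Delta\equiv1$ modulo $t-1$, there is an orthogonal splitting
\[H^\#/H=\big(\Delta^{-1}H/H\big)\oplus\big((t-1)^{-1}H/H\big).\]
On the first summand, $\lambda(x/\Delta,y/\Delta)=\cH^{\oplus g}(x,y)/\Delta$. On the second, $\lambda$ induces the same linking form as $\cH^{\oplus g}$ does. So Proposition~\ref{prop:lift} provides an isometry $\theta$ as in Theorem~\ref{thm:classification}(1), with $L=K_n$. Let $\Sigma$ be the resulting surface. Because $\Delta=\ol\Delta$, the map $\phi$ is an anti-isometry of $\lambda$. It induces $\tau_*$ on $\A^\Z(K_n)$.

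Let $\wh\tau$ be the linear extension of $\tau$, and orient $\Sigma'=\wh\tau(\Sigma)$ so that its boundary is $K_n$. A lift of $\wh\tau$ gives an anti-isometry $T$ from the intersection form of $\Sigma$ to that of $\Sigma'$, and $T$ also induces $\tau_*$. Then $T\phi^{-1}$ is an isometry that induces the identity on $\A^\Z(K_n)$. By Theorem~\ref{thm:classification}(2), $\Sigma$ and $\Sigma'$ are ambiently isotopic rel.\ boundary. Hence $\ieg(K_n)\leq n/2$, and part (ii) gives equality.
\end{proof}

The stevedore knot is a slice two-bridge knot of genus one. Corollary~\ref{cor:gap} thus follows from Theorem~\ref{thm:main}, Example~\ref{ex:upper} and Theorem~\ref{thm:isotopy}(iii).

\section{Genus one knots with larger equivariant 4-genus}\label{sec:strict}

In this section a bar denotes an image in the quotient by the involution. For a half-axis $\delta$ of $(K,\tau)$, the union $\ol K\cup\ol\delta$ is a knot in $S^3/\tau\cong S^3$. A \emph{push-off} is a knot obtained from it by moving $\ol\delta$ off $\ol\gamma$ along a normal vector field that points into $\ol K$ at the two endpoints. Push-offs are closely related to the quotient butterfly link of \cite{BI22}.

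\subsection{A family of genus one knots}

We build Seifert surfaces from an annulus on a torus and a band, as do Hayden, Kim, Miller, Park and Sundberg~\cite{HKMPS}.

\begin{construction}\label{con:knots}
Write $S^3=U\cup U'$ as a union of two standard solid tori, with cores $c$ and $c'$. Let $\ol\gamma$ be an unknot in the interior of $U'$ whose linking number with $c$ is odd. Let $C\subseteq\partial U$ be a simple closed curve that runs $2p$ times along $U$ and $q$ times around its meridian, where $\gcd(2p,q)=1$.

The double cover branched along $\ol\gamma$ is $S^3$, and we let $\tau$ be its deck transformation. The preimage $\wt U$ of $U$ is a solid torus. The Seifert longitude of $U$ is doubly covered by that of $\wt U$. So $C$ lifts to two parallel $(p,q)$ curves $L_1,L_2\subseteq\partial\wt U$, which cobound an annulus $A\subseteq\partial\wt U$.

Choose an arc in $U'$ from $C$ to $\ol\gamma$, with interior disjoint from $\partial U'$ and $\ol\gamma$. Thicken its preimage to an invariant band that joins $L_1$ to $L_2$ and meets the axis in a cocore $\delta$. Let $F$ be the union of $A$ and the band, and let $K=\partial F$.
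\end{construction}

Orient $L_1\cup L_2$ as the boundary of $A$. Since $\tau$ acts trivially on $H_1(\partial\wt U;\Z)$, it takes $L_1$ to $-L_2$. It also reverses the orientation of the band. So an orientation of the band that is compatible with $L_1$ is compatible with $L_2$ too. Hence $F$ is an orientable surface of genus one. The knot $K$ is strongly invertible, although $F$ is not invariant. The curve $C$ is a push-off of $\ol K\cup\ol\delta$.

Let $\alpha$ be the core of $A$, and let $\alpha'$ be a dual curve on $F$ that crosses the band once. Choose the orientation of $S^3$ so that the Seifert form $V$ has $V(\alpha,\alpha)=pq$. We may insert a half twist in each half of the band, symmetrically. This changes $V(\alpha',\alpha')$ by $\pm1$ and leaves the other entries alone. So $V(\alpha',\alpha')$ can be given any value.

\subsection{An obstruction from the double branched cover}

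Lifting the symmetry to the intersection lattice of a double branched cover is an idea of Boyle and Issa~\cite{BI22}. In rank two we can list the lattices, and so we do not need Donaldson's theorem.

\begin{proof}[Proof of Theorem~\ref{thm:strict}(i)]
Apply Construction~\ref{con:knots} with $\ol\gamma=c'$ and $(p,q)=(2,3)$. Then $C$ is a $(4,3)$ torus knot, which has determinant $3$. The double branched cover $Y$ of $K$ is the $(\Z/2)^2$-cover of $S^3/\tau$ branched along the theta curve $\ol K\cup\ol\gamma$. So $\tau$ has a lift $\wt\tau$ for which $Y/\wt\tau$ is the double branched cover of $C$. As $H_1(Y;\Z)$ has odd order, transfer shows that
\begin{equation}\label{eq:fixed}
H_1(Y;\Z)^{\wt\tau}\cong H_1(Y/\wt\tau;\Z)\cong\Z/3.
\end{equation}

We have $V+V^{\mathsf T}=\bsm12&j\\ j&2k\esm$ with $j$ odd. By \eqref{eq:fixed}, $3$ divides the determinant, so $3\mid j$. Replacing $\alpha'$ by $\pm\alpha'$ plus a multiple of $\alpha$, we arrange that $j=3$. Now twist the band so that $k=1$. In the basis $\alpha',\alpha-\alpha'$ the matrix $V+V^{\mathsf T}$ becomes
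\[\mathcal L_1=\begin{pmatrix}2&1\\1&8\end{pmatrix}.\]
Thus $\Delta_K=4t-7+4t^{-1}$ and $H_1(Y;\Z)\cong\Z/15$. By \eqref{eq:fixed}, $\wt\tau$ does not act on this group as $\pm1$.

Suppose that $\ieg(K)\leq1$. Since $15$ is not a square, $K$ is not slice. So $\tau$ extends to a homeomorphism of $(D^4,\Sigma)$, where $\Sigma$ has genus one. Let $W$ be the double cover of $D^4$ branched along $\Sigma$. Its intersection lattice $\mathcal L=H_2(W;\Z)/\text{torsion}$ has rank two.

This lattice is even. Indeed, the complement of the branch set covers $D^4\sm\Sigma$, so it is spin. It carries all of $H_2(W;\Z)$, because the branch set is connected and its meridian has infinite order in the first homology of the complement.

The duality argument of Proposition~\ref{prop:exterior}, now over $\Z$, gives $\mathcal L^\#/\mathcal L\cong P^\perp/P$ for an isotropic subgroup $P\subseteq H_1(Y;\Z)$. Since $|P|^2$ divides $15$, we have $P=0$. So $\mathcal L$ presents the linking form of $Y$, as does $\mathcal L_1$. Moreover $\wt\tau$ extends over $W$, so its action on $H_1(Y;\Z)$ is induced by an isometry of $\mathcal L$.

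An even lattice of rank two with odd determinant has determinant $3$ modulo $4$. So $\det\mathcal L=15$ and $\mathcal L$ is definite. By reduction of binary forms, $\mathcal L$ is $\pm\mathcal L_1$ or $\pm\bsm4&1\\1&4\esm$. The discriminant forms of these lattices are $\langle\pm2/15\rangle$ and $\langle\pm4/15\rangle$. They are pairwise non-isometric, since the squares of units modulo $15$ are $1$ and $4$. Hence $\mathcal L\cong\mathcal L_1$.

The lattice $\mathcal L_1$ has only one pair $\pm v$ of vectors of square $2$. Its isometries are therefore $\pm1$ and $\pm s$, where $s(x)=x-(x\cdot v)v$. The reflection $s$ acts trivially on $\mathcal L_1^\#/\mathcal L_1$. So $\wt\tau$ acts as $\pm1$, which is a contradiction.
\end{proof}

\subsection{An obstruction from the signatures of the axis}

We write $\sigma_L$ for the Levine--Tristram signature function of an oriented link $L$. Give the torus link $T(2,j)$ its braid orientation. For $j\geq1$ and $0<\theta<\pi$, the eigenvalues of its tridiagonal signature matrix give
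\begin{equation}\label{eq:torus}
\sigma_{T(2,j)}(e^{i\theta})=\lceil y\rceil+\lfloor y\rfloor-j,\qquad y=\frac{j(\pi-\theta)}{2\pi}.
\end{equation}
This differs from the linear function $-j\theta/\pi$ by at most $1$.

\begin{proposition}\label{prop:axis}
Let $(K,\tau)$ be strongly invertible, and suppose that a push-off $C$ of $\ol K\cup\ol\delta$ is unknotted. Orient $\ol\gamma$, and let $\Gamma\subseteq S^3$ be its preimage in the double cover branched along $C$. Then there is $\mu\in\R$ such that
\[|\sigma_\Gamma(e^{i\theta})-\mu\theta|\leq6\,\seg(K)+5\]
whenever $0<\theta<\pi$ and the order of $e^{i\theta}$ is a power of $2$.
\end{proposition}

\begin{proof}
Let $\wh\tau$ be a smooth involution that extends $\tau$ and preserves a smooth genus $g$ surface $\Sigma$ with boundary $K$. The fixed set of $\wh\tau$ is a disc $D$, and $\mathcal B=D^4/\wh\tau$ is a smooth homology ball \cite[Section~3.2]{BI22}. Since $\wh\tau$ reverses the orientation of $\Sigma$, the set $Z=\Sigma\cap D$ consists of one arc and some number $\nu$ of circles. The surface $\ol\Sigma$ is connected, has Euler characteristic $1-g$, and has $\nu+1$ boundary components. Therefore $\nu\leq g$.

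\emph{Step 1: a surface bounded by $C$.} Choose an invariant metric for which $\Sigma$ is totally geodesic. This gives a tubular neighbourhood $D\times D^2\subseteq\mathcal B$ of the branch set that meets $\ol\Sigma$ in the radii
\[\{(\zeta,s\,v(\zeta))\mid\zeta\in Z,\ 0\leq s\leq1\}\]
for some $v\colon Z\to S^1$. Extend $v$ over $\delta$ using the vector field that defines $C$.

Colour the regions of $D\sm Z$ alternately. Let $\Omega$ be the closure of the union of the regions of one colour, chosen so that $\partial\Omega=Z\cup\delta$. It has at most $\nu+1$ components $\Omega_i$, and $\chi(\Omega)\geq1-\nu$. Let $j_i$ be the degree of $v$ on $\partial\Omega_i$. Extend $v$ to a smooth map $f\colon\Omega\to D^2$ that sends interior to interior and has the following zeros. If $j_i=0$, there is no zero in $\Omega_i$. Otherwise there is exactly one, modelled on $\zeta^{j_i}$ or on the complex conjugate of $\zeta^{-j_i}$ according to the sign of $j_i$. Let $e\leq g+1$ be the number of zeros.

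Replace the radii in $\ol\Sigma$ by the graph of $f$, and smooth corners. The result is a connected, possibly nonorientable surface $S\subseteq\mathcal B$ with boundary $C$. It meets $D$ only at the zeros of $f$, and
\[\chi(S)=\chi(\ol\Sigma)+\chi(\Omega)-1\geq1-2g.\]

\emph{Step 2: the cover branched along $S$.} Let $W$ be the double cover of $\mathcal B$ branched along $S$. Then $\partial W=S^3$. Since $S$ is connected, $H_1(W;\Z/2)=0$, and an Euler characteristic count gives $b_2(W)=1-\chi(S)\leq2g$.

The preimage of $D$ is oriented by its projection to $D$, and has boundary $\Gamma$. Over a zero of $f$ it is modelled on the curve $\eta^2+\zeta^{|j_i|}=0$ or its mirror image. Remove small balls around these $e$ points. We obtain a smooth oriented surface $G$ in a manifold $W_0$, which runs from torus links $T_i=T(2,\pm j_i)$ to $\Gamma$. It doubly covers a disc with $e$ holes. So it has at most two components, and $\chi(G)=2-2e$. Its exterior $X$ has $\chi(X)=b_2(W)+e-1$. Linking with $D$ in $\mathcal B$ pulls back to a homomorphism $H_1(X;\Z)\to\Z$ that sends each oriented meridian to $1$.

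\emph{Step 3: signatures.} We follow the argument of Viro~\cite{Vir73} and Gilmer~\cite{Gil81}. Let $x\neq1$ have order $d$, a power of $2$, and let $\C_x$ be the corresponding local system on $X$. Cap off $(W_0,G)$ with 4-balls containing pushed-in Seifert surfaces. The homomorphism to $\Z$ extends over the exteriors of the caps. So the closed surface has self-intersection zero and determines a $d$-fold cyclic branched cover.

By the $G$-signature theorem \cite[Lemma~2.1]{CG78}, each eigenspace of this cover has signature $\sign W$. Each cap contributes a Levine--Tristram signature \cite{Vir73}. Novikov additivity therefore gives
\[\Big|\sigma_\Gamma(x)-\sum_i\sigma_{T_i}(x)\Big|\leq|\sign W|+\dim H_2(X;\C_x).\]

There is a ring homomorphism $\Z[x]\to\Z/2$ with $x\mapsto1$, and ranks of boundary matrices can only drop under it. Hence $\dim H_1(X;\C_x)\leq\dim H_1(X;\Z/2)$. The latter is at most $2$, because $H_1(X;\Z/2)$ is generated by meridians. Every component of $\partial X$ contains a meridian, so $H_0(\partial X;\C_x)=0$. Duality then gives $\dim H_3(X;\C_x)\leq2$. The twisted homology vanishes in degrees $0$ and $4$, so $\dim H_2(X;\C_x)\leq\chi(X)+4=b_2(W)+e+3$.

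By \eqref{eq:torus}, the sum $\sum_i\sigma_{T_i}(e^{i\theta})$ is within $e$ of a linear function $\mu\theta$. The total error is at most $2b_2(W)+2e+3\leq6g+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}(ii)]
Apply Construction~\ref{con:knots} with $(p,q)=(m,1)$. Take $\ol\gamma$ to be the closure of the braid $\sigma_1\sigma_2$ in a thin neighbourhood of $c'$. This is an unknot with linking number $3$ with $c$. Direct $K$ by the half-axis $\delta$.

We first find the Seifert matrix. The push-off of $\alpha$ into $\wt U$ is homologous in $\wt U$ to $m$ times the core, while $\alpha'$ misses the interior of $\wt U$. So their linking number is divisible by $m$. After a change of basis we obtain $V=\bsm m&0\\1&k\esm$, and twisting the band realises any $k$. If $k=0$, then $\Delta_K=1$. If $k=-m-1$, then $\Delta_K\neq1$ and the vector $(1,1)$ is isotropic, so $K$ is algebraically slice. The rest of the proof does not depend on $k$.

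The knot $C$ is trivial, and $C\cup c'$ is a $(2,4m)$ torus link. Hence $c'$ is the closure of the braid $\sigma_1\cdots\sigma_{2m-1}$, or of its mirror image, with axis $C$. Its preimage in the double cover branched along $C$ is $T(2,2m)$, up to mirror image. The mirror image changes all the signatures below by one overall sign, which we ignore.

Two oriented band moves change $\ol\gamma$ into the boundary of three parallel copies of a disc spanning $c'$. So four oriented band moves change $\Gamma$ into the boundary of three parallel copies of a Seifert surface for $T(2,2m)$. If that surface has Seifert matrix $V_0$, the parallel copies have the block matrix with $V_0$ on and above the diagonal and $V_0^{\mathsf T}$ below it. For $x^3\neq1$, the signature of this matrix at $x$ equals that of $V_0$ at $x^3$; see the proof of \cite[Theorem~2]{Lit79}. An oriented band move changes a signature by at most $1$, so
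\[|\sigma_\Gamma(x)-\sigma_{T(2,2m)}(x^3)|\leq4.\]

Now consider $K_n$. Concatenating the push-offs of the summands gives an unknotted push-off for $K_n$. Its union with the axis is obtained from $n$ split copies of $C\cup\ol\gamma$ by joining consecutive copies of $C$, and consecutive copies of $\ol\gamma$, with trivial bands. So the associated link $\Gamma_n$ differs from $n$ split copies of $\Gamma$ by $2(n-1)$ oriented band moves. Therefore
\begin{equation}\label{eq:approx}
|\sigma_{\Gamma_n}(x)-n\,\sigma_{T(2,2m)}(x^3)|\leq6n-2.
\end{equation}

Choose $x=e^{i\theta}$ of 2-power order, with $\theta$ slightly less than $\pi/3$. By \eqref{eq:torus} and invariance under complex conjugation, $\sigma_{T(2,2m)}(x^3)=1-2m$ and $\sigma_{T(2,2m)}(x^6)=-1$. Apply \eqref{eq:approx} and Proposition~\ref{prop:axis} at both $x$ and $x^2$. The linear terms cancel, and we obtain
\[n(4m-3)-3(6n-2)\leq|\sigma_{\Gamma_n}(x^2)-2\sigma_{\Gamma_n}(x)|\leq18\,\seg(K_n)+15.\]
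It follows that
\[\seg(K_n)\geq\frac{2m-15}{9}\,n.\]
Taking $m$ large proves the bound. It also shows that $K$ is nontrivial, so that its genus is exactly one.
\end{proof}

\begin{thebibliography}{HKMPS}

\bibitem[BI22]{BI22} K.~Boyle and A.~Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, J. Topol. \textbf{15} (2022), 1635--1674.

\bibitem[CG78]{CG78} A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem[CP23]{CP23} A.~Conway and M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023), 739--821. arXiv:2009.13461.

\bibitem[CPP25]{CPP25} A.~Conway, L.~Piccirillo and M.~Powell, \emph{4-manifolds with boundary and fundamental group $\Z$}, Comment. Math. Helv. \textbf{100} (2025). arXiv:2205.12774.

\bibitem[DMS23]{DMS23} I.~Dai, A.~Mallick and M.~Stoffregen, \emph{Equivariant knots and knot Floer homology}, J. Topol. \textbf{16} (2023), 1167--1236.

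\bibitem[DP24]{DP24} A.~Di Prisa, \emph{Equivariant algebraic concordance of strongly invertible knots}, J. Topol. \textbf{17} (2024), e70006.

\bibitem[FQ90]{FQ90} M.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Gil81]{Gil81} P.~M. Gilmer, \emph{Configurations of surfaces in 4-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

\bibitem[HHS]{HHS} M.~Hirasawa, R.~Hiura and M.~Sakuma, \emph{Invariant Seifert surfaces for strongly invertible knots}, arXiv:2206.02097.

\bibitem[HKMPS]{HKMPS} K.~Hayden, S.~Kim, M.~Miller, J.~Park and I.~Sundberg, \emph{Seifert surfaces in the 4-ball}, arXiv:2205.15283.

\bibitem[Iel26]{Iel26} G.~E. Ielo, \emph{Equivariant signature jumps on the equivariant $\Q$-concordance group}, arXiv:2612.04652.

\bibitem[Lit79]{Lit79} R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979, 71--84.

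\bibitem[MP23]{MP23} A.~N. Miller and M.~Powell, \emph{Strongly invertible knots, equivariant slice genera, and an equivariant algebraic concordance group}, J. Lond. Math. Soc. \textbf{107} (2023), 2025--2053. arXiv:2208.11571.

\bibitem[Pow17]{Pow17} M.~Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications \textbf{26} (2017), 1740008.

\bibitem[Sak86]{Sak86} M.~Sakuma, \emph{On strongly invertible knots}, Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, 176--196.

\bibitem[Vir73]{Vir73} O.~Ya. Viro, \emph{Branched coverings of manifolds with boundary, and invariants of links. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 1241--1258.

\end{thebibliography}
\end{document}
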